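\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{A variational orbital functional for short-range electronic
correlation in atoms, molecules, and solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlation functionals of the Colle-Salvetti type depend on fitted
parameters and do not bound the energy. This paper constructs, for any
spin-unrestricted determinant, a correlation factor that has the
opposite-spin Coulomb cusp and leaves the norm and the spin densities
exactly unchanged. Its energy is bounded above by a closed-form orbital
functional, for any number of electrons. The functional is
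size-consistent, is determined by minimization instead of fitting, and
becomes exact for two-electron ions of large nuclear charge. For closed
shells it implies a universal, strictly negative bound of Wigner form.
This sharpens the exact constraint $E_c\le0$, with the optimal dependence
on the length scale of the density. All results are derived analytically.
\end{abstract}
\maketitle

\section{Introduction}

In orbital functional theory the correlation energy depends on the
occupied orbitals of a reference determinant $\Phi$, and its derivative is
a nonlocal potential. Nesbet~\cite{NES03} proposed such a functional for
short-range correlation, starting from the factor of Colle and Salvetti
(CS)~\cite{CS75}. Each orbital pair receives a Gaussian-damped factor with
the Coulomb cusp~\cite{KAT57}. The ranges are fitted to known energies of
the atoms He to Ne and their ions, for later use in extended systems. The
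energy is a projection, $(\Phi|H|\Psi-\Phi)$, and is not an upper bound.
Nothing therefore controls the error when the fitted ranges are
transferred to another system.

The difficulty goes back to CS, and to the Lee-Yang-Parr functional derived
from their work~\cite{LYP88}. The CS wave function is not normalized, and
the kinetic energy of correlation is omitted~\cite{SMS99,TAO01}. Ragot and
Cortona restore the kinetic term approximately~\cite{RC04}. Pan, Sahni and
Massa impose normalization exactly and obtain a bound for
helium~\cite{PSM04}. For many electrons, the energy of a Jastrow function
is found by Monte Carlo sampling or by truncating a cluster expansion.
Neither gives a bound in closed form. Geminal products~\cite{HLP53} are
variational and size-consistent, but require a division of the orbital
space among electron pairs.

Rigorous results on correlation in extended systems concern special
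regimes. They cover the dilute gas~\cite{LSS05,LS23}, slowly varying
densities~\cite{LLS20}, and the dense uniform
gas~\cite{CHN24,BLPS26,GMB26}. For bounded-degree qubit Hamiltonians an
extensive improvement on product states is known~\cite{AGMS21}. For an
arbitrary electronic density, the only upper bound known to the present
author is $E_c\le0$, which is also the one listed in a recent
review~\cite{TLPM26}.

The present work gives three results, each valid for any number of
electrons. The first is a correlation factor, Eq.~(\ref{F}), that has the
cusp and conserves the distribution of the electrons of each spin exactly.
The second is an explicit orbital functional that bounds its energy from
above, Eq.~(\ref{main}). This replaces the fitted functional of
Ref.~\cite{NES03} by a variational one. The third, Eq.~(\ref{wigner}),
shows that a formula of the type introduced by Wigner~\cite{WIG34}, and
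built into the CS functional, is a rigorous upper bound on the correlation
energy of every closed-shell determinant.

\section{Orbital functionals for density fluctuations}

Hartree units are used, and $w(x,y)=1/|x-y|$. The determinant $\Phi$ has
$N$ orbitals of finite kinetic energy, at least one of each spin. Its
spatial form is $\Phi_\up(X)\Phi_\dn(Y)$, with $X=(x_i)$ and $Y=(y_j)$.
The projector on the occupied orbitals of spin $\sigma$ is $P_\sigma$,
with kernel $\gamma_\sigma$ and density $\rho_\sigma$, and
$Q_\sigma=1-P_\sigma$. With $T$ the kinetic energy and $W$ the electronic
repulsion, define
\begin{equation}
E_c[\Phi]=\inf_\Psi\,(\Psi|T+W|\Psi)-(\Phi|T+W|\Phi),
\end{equation}
where $\Psi$ is normalized and has the spin densities of $\Phi$. For a
Kohn-Sham determinant this is the correlation energy of the constrained
search~\cite{LEV79}. In any local external potential, the exact
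ground-state energy is at most $(\Phi|H|\Phi)+E_c[\Phi]$. Upper bounds on
$E_c[\Phi]$ thus apply to both the Kohn-Sham and the Hartree-Fock
definitions of correlation.

Density fluctuations are described by the kernels
\begin{equation}
S_\sigma(x,y)=\rho_\sigma(x)\delta(x-y)-|\gamma_\sigma(x,y)|^2,
\qquad S=S_\up+S_\dn .
\end{equation}
As operators, $0\le S_\sigma\le\rho_\sigma$ and $S_\sigma1=0$. For a
one-electron operator $M$, let $\hat M=\sum_iM_i$. For a real function
$f$, let $\delta f$ be $\hat f$ minus its mean. Its variance in
$\Phi_\sigma$ is $(f|S_\sigma|f)$. Norms of operators are Hilbert-Schmidt
norms, and $a\circ b$ is the pointwise product of two kernels.

Three facts about a determinant with projector $P$ are needed. The Slater
rules give the first,
\begin{equation}\label{slater}
\|\hat M\Phi\|^2=|\Tr PMP|^2+\|QMP\|^2 .
\end{equation}
The second holds for a function $g$ bounded between positive constants:
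\begin{equation}\label{tilt}
\Big(\Phi\Big|\prod_ig(x_i)\,\hat M\Big|\Phi\Big)
=\det(PgP)\,\Tr\big[(PgP)^{-1}PgMP\big].
\end{equation}
It is the derivative at $t=0$ of $\det[Pg(1+tM)P]$. Determinants and
inverses are taken on the occupied space. The third holds for bounded real
$f$, which may depend on spin:
\begin{equation}\label{square}
\big\|\big[(\delta f)^2-\widehat{f^2}\,\big]\Phi\big\|\le\sqrt2\,\Tr Pf^2 .
\end{equation}
To prove it, put $a=PfP$ and $B=QfP$. Then
$\prod_i[1+tf(x_i)]\Phi=\det(1+ta)\exp(\hat M_t)\Phi$, with
$M_t=tB(1+ta)^{-1}$. Multiplying by $e^{-t\Tr a}$ and comparing terms in
$t^2$ shows that the vector in Eq.~(\ref{square}) is
$(-\Tr a^2-2\widehat{Ba}+\hat B^2)\Phi$. Its three parts have different
excitation ranks. Their squared norms are at most $\|a\|^4$,
$4\|a\|^2\|B\|^2$ and $2\|B\|^4$. The sum is at most
$2(\|a\|^2+\|B\|^2)^2=2(\Tr Pf^2)^2$.

The Coulomb kernel has the representation~\cite{FL86}
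\begin{equation}\label{fdl}
w(x,y)=\int f(x)f(y)\,dm(f),
\end{equation}
where $f$ is the indicator function of a ball of center $x_0$ and radius
$r$, and $dm=dx_0\,dr/\pi r^5$. The exchange integral of two Hermitian
kernels is
\begin{equation}
\cX(a,b)=\iint a(y,x)b(x,y)w(x,y)\,dx\,dy=\int\Tr(afbf)\,dm(f).
\end{equation}
It is monotone in either operator when the other is positive, and
$2\cX(a,b)\le\cX(a,a)+\cX(b,b)$.

\section{A density-conserving correlation factor}

Call a real symmetric kernel $u(x,y)$ \emph{admissible} if it is positive
semidefinite, bounded, Lipschitz, and continuously differentiable for
$x\ne y$. Then $u(x,y)=A(x)\cdot A(y)$, for a bounded map $A$ into a real
separable Hilbert space. The symbol $\nabla u$ denotes the gradient in the
first argument. An example is the exponential geminal~\cite{TEN04}
\begin{equation}\label{ubeta}
u_\beta=\beta^{-1}e^{-\beta q},\qquad q=|x-y|,
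\end{equation}
which may also be multiplied by a Gaussian in $q$.

Let $X$ and $Y$ be independent, with distributions $|\Phi_\up|^2$ and
$|\Phi_\dn|^2$. Let $G$ be a sequence of independent standard normal
variables, one for each basis vector of the Hilbert space. The average
over $X,Y,G$ is written $\E$. Define
\begin{equation}
\zeta(X,Y)=\sum_iA(x_i)-\sum_jA(y_j),\qquad z=\zeta+G,
\end{equation}
so that $z$ is a noisy observation of the spin density. Given $X$ and $Y$,
its probability density relative to the standard Gaussian measure is
$L=\exp(\zeta\cdot z-|\zeta|^2/2)$. Let $p_\up(X;z)$, $p_\dn(Y;z)$ and
$p(z)$ be the averages of $L$ over $Y$, over $X$, and over both. With
$\langle\cdot\rangle$ the standard Gaussian average over $z$, the
correlated state is
\begin{equation}\label{F}
\Psi_u=F\,\Phi_\up\Phi_\dn,\qquad
F(X,Y)=\left\langle\frac{p_\up(X;z)\,p_\dn(Y;z)}{p(z)}\right\rangle^{1/2}.
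\end{equation}
Since $F$ is symmetric in $X$ and in $Y$, this defines an antisymmetric
$N$-electron state in the usual way.

Including $z$ as a variable gives a joint distribution $\pi$ of $(X,Y,z)$.
Under $\pi$, the pairs $(X,z)$ and $(Y,z)$ have the same distributions as
under $\E$, but $X$ and $Y$ are independent when $z$ is given.
Conditionally independent copies of this kind are the replicas of Bayesian
inference~\cite{NIS01}. Restoring marginals by conditional resampling has
also been used to regularize transport plans in density functional
theory~\cite{BDP17,LEW18}.

\emph{The state $\Psi_u$ is normalized, and has the same spin densities
and like-spin pair densities as $\Phi$. Moreover,}
\begin{equation}\label{jastrow}
F=\exp\Big[-\tfrac12\sum_{i,j}u(x_i,y_j)\Big]\,F_1(X,Y),
\end{equation}
\emph{where $\ln F_1$ is continuously differentiable, and is bounded
together with its gradient.}

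The average of $p_\dn$ over $Y$ is $p$, and $\langle p_\up\rangle=1$.
Hence the average of $F^2$ over $Y$ is $1$ for every $X$, and conversely.
This proves the first statement. For the second, insert the definitions of
$p_\up$ and $p_\dn$ and shift the Gaussian variable:
\begin{equation}
F^2=\E_{X',Y'}\left[e^{\zeta_1\cdot\zeta_2}
\left\langle\frac1{p(z+\zeta_1+\zeta_2)}\right\rangle\right],
\qquad \zeta_1=\zeta(X,Y'),\quad\zeta_2=\zeta(X',Y).
\end{equation}
The product $\zeta_1\cdot\zeta_2$ contains $-\sum_{i,j}u(x_i,y_j)$. All
other dependence on $X$ and $Y$ is through exponentials of $u$ in which
one argument is an integration variable. Since $\zeta$ is bounded, the
shift changes $p$ by a bounded factor, and $\langle1/p\rangle$ is finite
by Jensen's inequality. Differentiation under the integrals is justified
by dominated convergence, and gives Eq.~(\ref{jastrow}). In particular,
$u_\beta$ gives the cusp $1+q/2$ for every pair of opposite spins.

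Conservation of the two distributions fixes the external energy and the
like-spin repulsion. It also simplifies the kinetic energy. In
$|\nabla_X\Psi_u|^2$, integration over $Y$ replaces $F^2$ by $1$ and
removes the cross term, which is proportional to $\nabla_XF^2$. The same
holds with the spins exchanged. The energy change is therefore exactly
$\Delta W+\Delta T$, where
\begin{equation}\label{exact}
\Delta W=\E_\pi\sum_{i,j}w(x_i,y_j)-(\rho_\up|w|\rho_\dn),\qquad
\Delta T=\tfrac18\,\E_\pi|\nabla\ln F^2|^2 .
\end{equation}

\section{A variational correlation functional}

For an admissible kernel define $k=e^{2u}-1$ and $k_2=k-2u$, pointwise.
Both are positive semidefinite. Define also
\begin{align}
\Lambda_\sigma(x)&=k(x,x)+\int|k(x,y)|\rho_\sigma(y)\,dy,\\
\tau_\sigma(y,y')&=\int\rho_\sigma(x)\,\nabla u(x,y)\cdot\nabla u(x,y')\,dx,\\
\chi_\sigma(x)^2&=\frac1{\rho_\sigma(x)}\int|\gamma_\sigma(x,y)|^2
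\big[e^{u(x,x)+u(y,y)-2u(x,y)}-1\big]dy .
\end{align}
The functional is $\cE=\cJ+\cR_W+\cR_T$, with
\begin{align}
\cJ&=-\Tr(S_\up uS_\dn w)+\tfrac18\Tr(S_\up\tau_\dn+S_\dn\tau_\up),\\
\cR_W&=\tfrac12\Tr(SuSuSw)+\tfrac12\sum_\sigma\Big\{\Tr(S_\sigma k_2S_\sigma w)
+\cX\big(P_\sigma\Lambda_\sigma P_\sigma,\,
Q_\sigma(k\circ\gamma_\sigma)Q_\sigma\big)\Big\},\\
\cR_T&=\tfrac18\sum_\sigma\Tr\big[Q_\sigma\Lambda_\sigma Q_\sigma
(\tau_\sigma\circ\gamma_\sigma)\big]
+\tfrac18\sum_{\sigma,\sigma'}\iint|\nabla u(x,y)|^2
\rho_\sigma(x)\chi_\sigma(x)\,\rho_{\sigma'}(y)
\big[\tfrac52+\chi_{\sigma'}(y)\big]dx\,dy .
\end{align}
Traces denote cyclic integrals of kernels. They converge absolutely,
because $u$ and $\nabla u$ are bounded,
$|\gamma_\sigma(x,y)|^2\le\rho_\sigma(x)\rho_\sigma(y)$, and the Hartree
energy is finite. Every term of $\cR_W$ and $\cR_T$ is nonnegative. The
number of kernel products needed to evaluate $\cE$ does not depend on $N$.

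\emph{For every determinant $\Phi$ and every admissible $u$,}
\begin{equation}\label{main}
E_c[\Phi]\le\Delta W+\Delta T\le\cE[\Phi,u].
\end{equation}
No smallness condition, energy gap, or decay of $\gamma_\sigma$ is
assumed. The derivation is given in Sec.~\ref{notes}.

Because of Eq.~(\ref{main}), both the kernel and the orbitals can be
determined by minimizing $(\Phi|H|\Phi)+\cE$. The result cannot fall below
the exact energy. The functional is also size-consistent. Suppose that the
orbitals of two fragments lie in disjoint regions, and that $u=u_1+u_2$,
with each term supported in its own region. All kernels other than $w$ are
then block diagonal. Since $w$ occurs at most once in each cyclic
integral, $\cE$ is exactly the sum of the fragment values.

The orbitals enter only through $\gamma_\sigma$. Replacing $\chi_\sigma$
by the larger quantity $(\eta+\chi_\sigma^2/\eta)/2$, for a constant
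$\eta>0$, preserves the bound and makes $\cE$ a polynomial in
$\gamma_\sigma$. Its derivative is then a Hermitian nonlocal potential
common to all orbitals of one spin. With
$b=\tau_\dn/8-(uS_\dn w+wS_\dn u)/2$, the part due to $\cJ$ has the Fock
form
\begin{equation}
\hat v_{c\up}\phi(x)=\Big[b(x,x)
+\tfrac18\big(\nabla u(x,\cdot)|S_\dn|\nabla u(x,\cdot)\big)\Big]\phi(x)
-2\int b(x,y)\gamma_\up(x,y)\phi(y)\,dy .
\end{equation}

\subsection{Notes on conditional averages}\label{notes}

The derivation rests on three estimates for averages conditional on $z$.
They are stated for up spin, with the spin index omitted. Down spin
follows by reversing the sign of $A$. The norm $\|\cdot\|_2$ is the root
mean square under $\E$.

By uniqueness of the Laplace transform, two square-integrable variables
have the same conditional average given $z$ if they have the same tilted
averages
\begin{equation}
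\langle r\rangle_\theta=\E[re^{\theta\cdot z}]/\E e^{\theta\cdot z}
\end{equation}
for all vectors $\theta$. Write $G=(G_1+G_2)/\sqrt2$, with $G_1,G_2$
independent and standard. This splitting is a device from the theory of
Wick products~\cite{DLS11}. Under the tilt, $X,Y,G_1,G_2$ remain
independent. Each of $G_1,G_2$ acquires the mean $\theta/\sqrt2$, and $X$
acquires the weight $\prod_ig(x_i)$, where $g=e^{\theta\cdot A}$.

Let $D[M]=\hat M\Phi_\up/\Phi_\up$, a function of $X$. If $M$ depends on
the Gaussian variables and has tilted mean $\bar M$, Eq.~(\ref{tilt})
gives
\begin{equation}\label{Dtilt}
\langle D[M]\rangle_\theta=\Tr\big[(PgP)^{-1}Pg\bar MP\big].
\end{equation}
The random functions
\begin{equation}
\kappa_1(x)=e^{-\sqrt2A(x)\cdot G_1-u(x,x)}-1,\qquad
\kappa_2(x)=e^{\sqrt2A(x)\cdot G_2-u(x,x)}-1
\end{equation}
have mean zero and covariance $k$. Their tilted means are $g^{-1}-1$ and
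$g-1$. For a fixed operator $Z=ZP$,
\begin{equation}\label{DZ}
\E\,|D[\kappa_1Z]|^2\le\|\Lambda^{1/2}Z\|^2 .
\end{equation}
To see this, put $h(x)=(ZZ^\dagger)(x,x)$, so that
$|Z(x,x)|^2\le\rho(x)h(x)$. The trace term of Eq.~(\ref{slater})
contributes
\[
\iint k(x,y)Z(x,x)Z(y,y)^*\le\iint|k(x,y)|\,h(x)\rho(y).
\]
The other term contributes at most $\int k(x,x)h(x)$.

The first estimate concerns the conditional density $\rho(x|z)$:
\begin{equation}\label{est1}
\|\rho(x|z)-\rho(x)\|_2\le\rho(x)\chi(x).
\end{equation}
Let $\Pi$ be the projector on the normalized occupied orbital
$\phi_x=\gamma(\cdot,x)/\sqrt{\rho(x)}$. Equation~(\ref{tilt}) gives
$\langle\rho(x|z)\rangle_\theta=\rho(x)g(x)(\phi_x|(PgP)^{-1}|\phi_x)$.
Put
\[
\kappa(y)=\exp\big\{[A(x)-A(y)]\cdot G-\tfrac12|A(x)-A(y)|^2\big\}-1,
\]
whose tilted mean is $g(x)/g(y)-1$. By Eq.~(\ref{Dtilt}),
$\rho(x|z)/\rho(x)-1=\E(D[\kappa\Pi]\,|\,z)$. By Eq.~(\ref{slater}), the
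mean square of $D[\kappa\Pi]$ is at most $\E\|\kappa\phi_x\|^2=\chi(x)^2$.

The second estimate concerns a bounded real function $f$, and the
observation $z'=G+\sum_iA(x_i)$ of the up spins alone:
\begin{equation}\label{est2}
\|\E(\delta f|z')\|_2\le\|\Lambda^{1/2}QfP\| .
\end{equation}
The tilt by $z'$ acts on $X$ and $G$ as before. Equation~(\ref{tilt})
gives $\langle\delta f\rangle_\theta=\Tr[(PgP)^{-1}PgQfP]$. This equals
the tilted average of $-D[\kappa_1QfP]$, because $PQ=0$.
Equation~(\ref{DZ}) then gives Eq.~(\ref{est2}).

The third estimate separates the linear response. With
$c=\int A(x)(Sf)(x)\,dx$, it states that
\begin{equation}\label{est3}
\E(\delta f|z)=\E(c\cdot G+R_f|z),\qquad
\E|R_f|^2\le(Sf|k_2|Sf)+\Tr\big[P\Lambda P\,f\,Q(k\circ\gamma)Q\,f\big],
\end{equation}
where $R_f$ has zero Gaussian mean at fixed $X$. Here $S$ stands for
$S_\up$. Put $Z=PfQ(g-1)P$. Using $fg=gf$ and the cyclic property of the
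trace,
\begin{equation}
\langle\delta f\rangle_\theta=\Tr\big[(PgP)^{-1}Z\big]
=\Tr Z+\Tr\big[(PgP)^{-1}Pg(g^{-1}-1)Z\big].
\end{equation}
Also $\Tr Z=\int(g-1)Sf$ and $\langle c\cdot G\rangle_\theta=c\cdot\theta$.
The identity in Eq.~(\ref{est3}) therefore holds with
\begin{equation}
R_f=\int(\kappa_2-\sqrt2A\cdot G_2)\,Sf+D[\kappa_1PfQ\kappa_2P].
\end{equation}
The two terms are orthogonal, since the first is independent of $G_1$ and
the second has zero mean over $G_1$. The first has mean square
$(Sf|k_2|Sf)$. For the second, apply Eq.~(\ref{DZ}) at fixed $G_2$ and use
$\E\,\kappa_2P\kappa_2=k\circ\gamma$.

Spin indices are now restored, and the Coulomb term is treated first. For
the indicator $f$ of a ball, let $m_\sigma=\E(\delta f_\sigma|z)$, where
$\delta f_\sigma$ counts electrons of spin $\sigma$. Conditional
independence and Eq.~(\ref{fdl}) give
$\Delta W=\int\E(m_\up m_\dn)\,dm(f)$. Let $\tilde\zeta=\zeta-\E\zeta$
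have covariance $\Sigma$, and let $\tilde z=\tilde\zeta+G$. Define the
residuals
\[
r_\up=m_\up-c_\up\cdot\tilde z,\qquad r_\dn=m_\dn+c_\dn\cdot\tilde z .
\]
Since $\E(m_\up\tilde z)=c_\up$, $\E(m_\dn\tilde z)=-c_\dn$, and
$\tilde z$ has covariance $1+\Sigma$,
\begin{equation}
\E(m_\up m_\dn)=-c_\up\cdot c_\dn+c_\up\cdot\Sigma c_\dn+\E(r_\up r_\dn).
\end{equation}
By Eq.~(\ref{est3}), $r_\up=\E(R_{f\up}-c_\up\cdot\tilde\zeta\,|\,z)$, and
the two terms inside are orthogonal. With the same argument for down spin,
$\E r_\sigma^2\le\E|R_{f\sigma}|^2+c_\sigma\cdot\Sigma c_\sigma$. Hence
\begin{equation}
\E(m_\up m_\dn)\le-c_\up\cdot c_\dn
+\tfrac12(c_\up+c_\dn)\cdot\Sigma(c_\up+c_\dn)
+\tfrac12\sum_\sigma\E|R_{f\sigma}|^2 .
\end{equation}
The first two terms are $-(f|S_\up uS_\dn|f)$ and $\frac12(f|SuSuS|f)$.
Integration over $f$ gives
\begin{equation}\label{Wbound}
\Delta W\le-\Tr(S_\up uS_\dn w)+\cR_W .
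\end{equation}

For the kinetic term, define the vector-valued sum
\[
s_x=\sum_i\nabla u(x,x_i)-\sum_j\nabla u(x,y_j),
\]
and let $\delta s_x=s_x-\E s_x$ and $q_x=\E(\delta s_x|z,Y)$.
Equation~(\ref{F}) can be written as the average of $p_\dn(Y;z)/p(z)$ over
$G$ and $Y'$, at $z=G+\zeta(X,Y')$. Differentiating the numerator and the
denominator gives
\begin{equation}
\nabla_{x_i}\ln F^2
=\E_\pi\Big(\big[q_x-\E(q_x|z)\big]_{x=x_i}\,\Big|\,X,Y\Big).
\end{equation}
Jensen's inequality, conditional independence, and Eq.~(\ref{est1}) imply
\begin{align}
\E_\pi\sum_i|\nabla_{x_i}\ln F^2|^2
&\le\int\E\big[\rho_\up(x|z)\,\E(|q_x|^2\,|\,z)\big]dx\nonumber\\
&\le\int\rho_\up(x)\Big[\E|q_x|^2
+\chi_\up(x)\big\|\E(|\delta s_x|^2\,|\,z)\big\|_2\Big]dx .\label{kin}
\end{align}

Given $Y$, knowledge of $z$ is equivalent to knowledge of $z'$, which is
independent of $Y$. For each Cartesian component $f$ of
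$\nabla u(x,\cdot)$, the corresponding component of $q_x$ is thus
$\E(\delta f_\up|z')-\delta f_\dn$. By Eq.~(\ref{est2}), its mean square
is at most $(f|S_\dn|f)+\|\Lambda_\up^{1/2}Q_\up fP_\up\|^2$. Therefore
\[
\int\rho_\up\,\E|q_x|^2dx\le\Tr(S_\dn\tau_\up)
+\Tr\big[Q_\up\Lambda_\up Q_\up(\tau_\up\circ\gamma_\up)\big].
\]
In the last term of Eq.~(\ref{kin}), separate the one-electron part
$\widehat{f^2}$ from the square of each component of $\delta s_x$. Apply
Eq.~(\ref{est1}) to that part. Apply Eq.~(\ref{square}), for the full
determinant, to the rest. This gives
\[
\big\|\E(|\delta s_x|^2\,|\,z)\big\|_2\le\sum_{\sigma'}\int
|\nabla u(x,y)|^2\rho_{\sigma'}(y)\big[1+\sqrt2+\chi_{\sigma'}(y)\big]dy .
\]
Adding the down-spin terms, and using $1+\sqrt2<5/2$,
\begin{equation}\label{Tbound}
\Delta T\le\tfrac18\Tr(S_\up\tau_\dn+S_\dn\tau_\up)+\cR_T .
\end{equation}
Equations~(\ref{Wbound}) and (\ref{Tbound}) prove Eq.~(\ref{main}).

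\section{Bounds for atoms, molecules, and solids}

One more operator inequality is used below. Let
$\lambda(x)=\int|k(x,y)|\rho_\sigma(y)\,dy$, which is at most
$\Lambda_\sigma(x)$. The Schur test gives
$0\le k\circ\gamma_\sigma\le\lambda$. Since $Q_\sigma=1-P_\sigma$,
\begin{equation}\label{QBQ}
Q_\sigma(k\circ\gamma_\sigma)Q_\sigma
\le2\,k\circ\gamma_\sigma+2P_\sigma\lambda P_\sigma .
\end{equation}

\subsection{Short range and high density}

\emph{If the spin densities are bounded and $\beta\ge1$, the cusp kernel
(\ref{ubeta}) gives}
\begin{equation}\label{short}
\cE[\Phi,u_\beta]\le-\iint\rho_\up(x)\rho_\dn(y)
\Big[\frac{e^{-\beta q}}{\beta q}-\frac{e^{-2\beta q}}4\Big]dx\,dy
+CN\beta^{-7/2},
\end{equation}
\emph{where $C$ depends only on the maximum of the density.} As
$\beta\to\infty$, the first term is asymptotic to
$-(15\pi/4)\beta^{-3}\int\rho_\up\rho_\dn$. A state with the exact cusp
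thus gives $\cE<0$ whenever the spin densities overlap, for open or closed
shells.

To prove Eq.~(\ref{short}), note that
$|\gamma_\sigma(y,y')|^2/\rho_\sigma(y)$ is a bounded density of unit
charge in $y'$, so its Coulomb potential is bounded. Let
$|S_\sigma|=\rho_\sigma\delta+|\gamma_\sigma|^2$. For an integrable
function $v\ge0$ it follows that
\[
\iint v(x'-y)\,|S_\sigma|(y,y')\,w(y',x)\,dy\,dy'
\le C\sup(v*w)+C\|v\|_1 ,
\]
and the part $|\gamma_\sigma|^2$ contributes only to the last term. For
$v=u_\beta$ the two terms are $O(\beta^{-3})$ and $O(\beta^{-4})$. For
$v=k_2\le Cu_\beta^2$ both are $O(\beta^{-4})$. Hence
$\Tr(S_\up uS_\dn w)=\iint\rho_\up\rho_\dn u_\beta w+O(N\beta^{-4})$, and
the two traces in $\cR_W$ are $O(N\beta^{-4})$.

Next, $\Lambda_\sigma=O(\beta^{-1})$ and $\lambda=O(\beta^{-4})$. Also
$\cX(P_\sigma,P_\sigma)=O(N)$ and
$\cX(P_\sigma,k\circ\gamma_\sigma)=O(N\beta^{-3})$. By Eq.~(\ref{QBQ}),
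the exchange integral in $\cR_W$ is $O(N\beta^{-4})$. Since
$S_\sigma\le\rho_\sigma$, the kinetic part of $\cJ$ is at most
$\frac14\iint\rho_\up\rho_\dn e^{-2\beta q}$. Finally
$\chi_\sigma=O(\beta^{-1/2})$, so that $\cR_T=O(N\beta^{-7/2})$.

The high-density limit is obtained by scaling the orbitals to
$s^{3/2}\phi(sx)$ and the kernel to $s^{-1}u(sx,sy)$, which preserves the
cusp. Then $\cJ$ is invariant, while $\cR_W=O(s^{-1})$ and
$\cR_T=O(s^{-1/2})$. Since both remainders are nonnegative,
\begin{equation}
\lim_{s\to\infty}\inf_u\cE[\Phi_s,u]=\inf_u\cJ[\Phi,u].
\end{equation}

\emph{For the hydrogenic $1s^2$ determinant this limit is the exact
second-order correlation energy.} Let $\phi$ be the ground state of the
hydrogenic Hamiltonian $h$, with energy $\epsilon_0$. Put
$\psi=-\frac12(Q\otimes Q)\,u\phi\phi$. Then
\[
\cJ=2(\psi|w|\phi\phi)+(\psi|h\otimes1+1\otimes h-2\epsilon_0|\psi),
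\]
which is the Hylleraas functional for double excitations. Its minimizer,
regarded as an integral operator, is
\[
-\int_0^\infty e^{-t(h-\epsilon_0)}\,Q\phi w\phi Q\,e^{-t(h-\epsilon_0)}dt .
\]
This is negative semidefinite, and its eigenfunction expansion converges
in the energy norm. Each eigenfunction can be approximated in that norm by
smooth functions whose compact supports avoid the nucleus. Division by
$\phi$ then gives admissible kernels that approach the minimum. The
minimum is the known limit, $-0.04666$ Hartree, of the correlation energy
of helium-like ions~\cite{LIN61}. In Ref.~\cite{NES03} the energies of
these ions are input to the fit.

\subsection{A universal bound for closed shells}

Now let $P_\up=P_\dn=P$. The density per spin is $n$, the total density is
$\rho=2n$, and $S_1=S_\up=S_\dn$. The exchange operator is
$K=w\circ\gamma$. Define the exchange energy density $e(x)=(PKP)(x,x)$,
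which is nonnegative and integrates to the magnitude $|E_x|$ of the
exchange energy. In this subsection $C$ and $c$ denote positive universal
constants.

Take finitely many disjoint open balls $B_j$ of radii $r_j$, each
containing at most one electron. Let $\nu_j$ be the integral of $\rho$
over the concentric ball of radius $r_j/2$, and let $e_j=\int_{B_j}e$.
\emph{Then}
\begin{equation}\label{balls}
\inf_u\cE[\Phi,u]\le-c\sum_j\frac{\nu_j^4}{1+r_j+r_j^2e_j}.
\end{equation}

For the proof choose smooth functions $0\le a_j\le1$, supported in $B_j$
and equal to $1$ on the inner ball, with $|\nabla a_j|\le3/r_j$. Take
\[
u(x,y)=\sum_jt_ja_j(x)a_j(y),\qquad 0\le t_j\le t_0\le\tfrac18 .
\]
Then $0\le k\le3u$ pointwise and $\chi\le1$. Also $\Lambda\le5t_j$ on
$B_j$, and $\Lambda=0$ outside the balls. Write $U(f)=(f|w|f)$ and
$U_j=U(S_1a_j)$. The first term of $\cJ$ is $-\sum_jt_jU_j$.

Since $\int_{B_j}n\le1/2$, the Schwarz inequality gives
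\[
(a_j|S_1|a_j)\ge\int a_j^2n-\Big(\int a_jn\Big)^2
\ge\tfrac12\int a_j^2n\ge\nu_j/4 .
\]
The Dirichlet principle $4\pi(a|f)^2\le U(f)\int|\nabla a|^2$, with
$\int|\nabla a_j|^2\le12\pi r_j$, then implies
\begin{equation}\label{gain}
U_j\ge\nu_j^2/(48r_j).
\end{equation}

Write $S_1a_j=na_j-h_j$. Here $h_j$ is the density of the operator
$Pa_jP$, so that $h_j=\sum_ip_i|\phi_i|^2$ for some orthonormal occupied
orbitals, with $p_i\ge0$ and $\sum_ip_i\le1/2$. Convexity of $U$, and
$U(|\phi_i|^2)\le(\phi_i|K|\phi_i)$, give
\begin{equation}\label{hole}
U(h_j)\le\tfrac12\Tr(a_jPKP)\le\tfrac12e_j,\qquad U(na_j)\le2U_j+e_j .
\end{equation}

The remaining terms of $\cE$ are estimated in turn. The matrix
$(t_jt_l)^{1/2}(a_j|S_1|a_l)$ lies between $0$ and $t_0/2$, so that
\[
\tfrac12\Tr(SuSuSw)\le2t_0\sum_jt_jU_j .
\]
For integers $p\ge2$, $|S_1a_j^p|\le na_j+h_j$ pointwise. Expanding $k_2$
and using Eq.~(\ref{hole}),
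\[
\Tr(S_1k_2S_1w)=\sum_j\sum_{p\ge2}\frac{(2t_j)^p}{p!}\,U(S_1a_j^p)
\le C\sum_jt_j^2(U_j+e_j).
\]
By Eq.~(\ref{QBQ}), the exchange integral in $\cR_W$ is at most
$3\cX(P\Lambda P,P\Lambda P)+\cX(k\circ\gamma,k\circ\gamma)$. The second
term is at most $9\sum_jt_j^2U(na_j)$. For the first, use
$\Tr(\Lambda M\Lambda M)\le\Tr(\Lambda^2M^2)$ with $M=PfP$, and integrate
over $f$:
\[
\cX(P\Lambda P,P\Lambda P)\le\int\Lambda^2e\le25\sum_jt_j^2e_j .
\]
All kinetic terms are at most
$C\iint|\nabla u|^2n(x)n(y)\le C\sum_jt_j^2/r_j^2$. Altogether,
\[
\cE\le-(1-Ct_0)\sum_jt_jU_j+C\sum_jt_j^2(r_j^{-2}+e_j).
\]
Choose $t_j=t_0\nu_j^2r_j/(1+r_j+r_j^2e_j)$. By Eq.~(\ref{gain}),
$t_j^2(r_j^{-2}+e_j)\le48t_0t_jU_j$. For a sufficiently small universal
$t_0$, it follows that $\cE\le-\frac12\sum_jt_jU_j$. This proves
Eq.~(\ref{balls}) with $c=t_0/96$.

To remove the choice of balls, let $R(x)$ be the smallest radius of a ball
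about $x$ that contains one electron. This is the nonlocal Wigner-Seitz
radius of Wagner and Gori-Giorgi~\cite{WG14}. It satisfies
$|R(x)-R(y)|\le|x-y|$. Let $\nu(x)$ be the integral of $\rho$ within
distance $R(x)/8$ of $x$, and let $\varepsilon(x)$ be the integral of $e$
within distance $R(x)/4$. \emph{For every closed-shell determinant,}
\begin{equation}\label{wigner}
E_c[\Phi]\le\inf_u\cE[\Phi,u]\le
-c\int\frac{\rho\,\nu^4}{1+R+R^2\varepsilon}\,dx<0 .
\end{equation}
At uniform density $R=r_s$, $\nu$ is a constant, and $\varepsilon$ is
proportional to $1/r_s$. The bound then has Wigner's form,
$-c_1N/(1+c_2r_s)$.

Let $\omega=\nu^4/(1+R+R^2\varepsilon)$, a continuous function. In a
compact set choose a point $x_1$ that maximizes $\omega$. Remove all
points $x$ with $|x-x_1|<[R(x)+R(x_1)]/4$, and repeat on the compact set
that remains. The process ends after finitely many steps, since $R$ has a
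positive minimum. The balls with centers $x_j$ and radii $R(x_j)/4$ are
disjoint. A point removed at step $j$ has $\omega(x)\le\omega(x_j)$ and
$|x-x_j|<2R(x_j)/3$, so the set of such points contains at most one
electron. The integral of $\rho\omega$ over the compact set is therefore
at most $\sum_j\omega(x_j)$. Applying Eq.~(\ref{balls}) and enlarging the
compact set proves Eq.~(\ref{wigner}).

The orbitals can be eliminated altogether. \emph{For every closed-shell
determinant with density $\rho$,}
\begin{equation}\label{density}
E_c[\Phi]\le-c\,\frac{\big(\int\rho\,\nu^2/R\big)^2}
{\int(\rho^{4/3}+\rho^{5/3})} .
\end{equation}
The Schwarz inequality, applied to Eq.~(\ref{wigner}), gives this bound
with denominator $\int\rho(R^{-2}+R^{-1}+\varepsilon)$. Since $R^{-3}$ is
at most $4\pi/3$ times the maximal function of $\rho$, the
Hardy-Littlewood inequality gives $\int\rho R^{-p}\le C\int\rho^{1+p/3}$
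for $p=1,2$. Next, $|x-y|<R(x)/4$ implies $|x-y|<R(y)/3$, so that
$\int\rho\varepsilon\le\int e=|E_x|$. Finally
$|E_x|\le1.68\int\rho^{4/3}$ by the Lieb-Oxford inequality~\cite{LO81}.
For large samples of a crystal, the right side of Eq.~(\ref{density}) is
proportional to the number of cells.

\emph{The dependence on length scale in Eq.~(\ref{wigner}) is optimal.}
Take two electrons in a Gaussian orbital $\phi$ of width $1/s$. Then $R$
scales as $1/s$, $\varepsilon$ as $s$, and $\nu$ is invariant, so
Eq.~(\ref{wigner}) gives $E_c\le-cs/(1+s)$. For the converse, let $H_0$ be
the two-electron oscillator with ground state $\Phi$ and energy $E_0$. Put
$V=w*\phi^2$, $J=\int V\phi^2$, and $\tilde w=w-V(x)-V(y)+J$. For any
$\Psi$ with the density of $\Phi$,
\[
(\Psi|T+W|\Psi)-(\Phi|T+W|\Phi)=(\Psi|H_0-E_0+\tilde w|\Psi).
\]
The left side is at least $-J$, which is proportional to $s$. After
rescaling, the operator on the right is $s^2(H_0'-E_0'+\tilde w'/s)$, with
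the primed quantities independent of $s$. The perturbation is relatively
bounded and has zero mean in the nondegenerate ground state. By analytic
perturbation theory, the operator is bounded below by $-C$ for large $s$.
Hence $E_c\ge-Cs/(1+s)$ for all $s$, and the two sides of
Eq.~(\ref{wigner}) agree within a constant factor on this whole family.

\section{Conclusions}

A correlation factor with the Coulomb cusp can be made to conserve both
spin distributions exactly, and its energy can then be bounded in closed
form. The resulting orbital functional needs no experimental input. It is
size-consistent, has a nonlocal potential, and gives an upper bound on the
energy of any atom, molecule, or finite crystal. For closed shells it
replaces $E_c\le0$ by the extensive bounds (\ref{wigner}) and
(\ref{density}).

The improvement is in rigor and generality, and no numerical calculations
are reported. The remainder terms and the constant $c$ have not been
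optimized. For light neutral atoms the functional should be expected to
certify only part of the correlation energy, and so to be numerically less
accurate than a fit. Correlation between like spins is not included.

\begin{thebibliography}{99}
\bibitem{NES03} R. K. Nesbet, \emph{Nonlocal potentials for short-range
electronic correlation in atoms, molecules, and solids}, arXiv preprint
(October 2003).
\bibitem{CS75} R. Colle and O. Salvetti, Theor. Chim. Acta \textbf{37},
329 (1975).
\bibitem{KAT57} T. Kato, Commun. Pure Appl. Math. \textbf{10}, 151 (1957).
\bibitem{LYP88} C. Lee, W. Yang, and R. G. Parr, Phys. Rev. B \textbf{37},
785 (1988).
\bibitem{SMS99} R. Singh, L. Massa, and V. Sahni, Phys. Rev. A
\textbf{60}, 4135 (1999).
\bibitem{TAO01} J. Tao, P. Gori-Giorgi, J. P. Perdew, and R. McWeeny,
Phys. Rev. A \textbf{63}, 032513 (2001).
\bibitem{RC04} S. Ragot and P. Cortona, arXiv:cond-mat/0207469.
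\bibitem{PSM04} X.-Y. Pan, V. Sahni, and L. Massa, arXiv:physics/0402066.
\bibitem{HLP53} A. C. Hurley, J. Lennard-Jones, and J. A. Pople, Proc. R.
Soc. London A \textbf{220}, 446 (1953).
\bibitem{LSS05} E. H. Lieb, R. Seiringer, and J. P. Solovej,
arXiv:math-ph/0412080.
\bibitem{LS23} A. B. Lauritsen and R. Seiringer, arXiv:2301.04894;
A. B. Lauritsen, arXiv:2301.08005.
\bibitem{LLS20} M. Lewin, E. H. Lieb, and R. Seiringer, Pure Appl. Anal.
\textbf{2}, 35 (2020).
\bibitem{CHN24} M. R. Christiansen, C. Hainzl, and P. T. Nam,
arXiv:2405.01386.
\bibitem{BLPS26} N. Benedikter, S. Lill, M. Porta, and B. Schlein,
arXiv:2610.25262.
\bibitem{GMB26} \emph{The Gell-Mann-Brueckner formula through constant
order for Coulomb jellium in the thermodynamic limit}, arXiv:2612.34140.
\bibitem{AGMS21} A. Anshu, D. Gosset, K. J. Morenz Korol, and
M. Soleimanifar, Phys. Rev. Lett. \textbf{127}, 250502 (2021).
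\bibitem{TLPM26} F. Tran, S. Lehtola, S. Pittalis, and M. A. L. Marques,
arXiv:2602.17333, Sec.~2.3.
\bibitem{WIG34} E. Wigner, Phys. Rev. \textbf{46}, 1002 (1934).
\bibitem{LEV79} M. Levy, Proc. Natl. Acad. Sci. USA \textbf{76}, 6062
(1979).
\bibitem{FL86} C. Fefferman and R. de la Llave, Rev. Mat. Iberoam.
\textbf{2}, 119 (1986).
\bibitem{TEN04} S. Ten-no, Chem. Phys. Lett. \textbf{398}, 56 (2004).
\bibitem{NIS01} H. Nishimori, \emph{Statistical Physics of Spin Glasses
and Information Processing} (Oxford University Press, Oxford, 2001).
\bibitem{BDP17} U. Bindini and L. De Pascale, J. \'Ec. polytech. Math.
\textbf{4}, 909 (2017).
\bibitem{LEW18} M. Lewin, C. R. Math. \textbf{356}, 449 (2018).
\bibitem{DLS11} P. Da Pelo, A. Lanconelli, and A. I. Stan, Infin. Dimens.
Anal. Quantum Probab. Relat. Top. \textbf{14}, 375 (2011).
\bibitem{LIN61} J. Linderberg, Phys. Rev. \textbf{121}, 816 (1961).
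\bibitem{WG14} L. O. Wagner and P. Gori-Giorgi, Phys. Rev. A \textbf{90},
052512 (2014).
\bibitem{LO81} E. H. Lieb and S. Oxford, Int. J. Quantum Chem.
\textbf{19}, 427 (1981).
\end{thebibliography}
\end{document}
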